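\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{1cm}
\begin{center}
\large\bfseries
Equal Energy and Equal Momentum Frames\\
of Oscillating Neutrinos in a General Production Process
\end{center}
\begin{abstract}
Two massive neutrinos generically have either the same energy or the same momentum in some Lorentz frame. We determine which case occurs for production processes with any number of massive on-shell particles, described by narrow wave packets of general log-concave shape, in three space dimensions and to all orders in the ratio of $m_k^2/2E$ to the packet width. An equal energy frame always exists if the process is collinear, or if the packets are isotropic in a common frame. For packets isotropic in their own rest frames, it exists if in some frame each particle has transverse momentum smaller than its mass. This bound is sharp: beyond it, suitable packets give an equal momentum frame. In a decay this is possible if and only if $Q>\sqrt{(M_1+M_2)^2+4M_1M_2}-M_1-M_2$, where $M_1$ and $M_2$ are the two smallest masses of the particles emitted with the neutrino. For nuclear $\beta$ decay the threshold is $Q\simeq2m_e$. Sharp thresholds are obtained also for anisotropic packets.
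\end{abstract}
\end{titlepage}

Neutrino oscillations \cite{Pontecorvo,Gribov} are an interference of neutrinos with different masses $m_k$, and their description requires some knowledge of the four-momenta $p_k$ of these components. The usual transition probability has been derived both with equal momenta \cite{Bilenky} and with equal energies \cite{Grossman,Stodolsky}, although the kinematics of pion decay at rest supports neither choice \cite{Winter}.

The dependence of these choices on the observer was studied by Giunti \cite{Giunti01}. In one space dimension and at first order in the squared masses one has
\begin{equation}
E_k-E_j\simeq(1-\xi)\,\frac{\Delta m^2_{kj}}{2E}\,,
\qquad
|\vec p_k|-|\vec p_j|\simeq-\xi\,\frac{\Delta m^2_{kj}}{2E}\,,
\label{xi}
\end{equation}
where $\Delta m^2_{kj}=m_k^2-m_j^2$, $E$ is the energy in the massless limit, and $\xi$ depends on the source. He showed that there is an equal energy frame if $\xi>1/2$ and an equal momentum frame if $\xi<1/2$, and that the two-body decay of a particle with definite momentum has $\xi>1/2$. This leaves open which case holds for all other processes, and whether the second one ever occurs.

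Conservation laws alone cannot answer this question, because they do not say how the recoil due to the neutrino mass is shared among the other particles. One can make an additional assumption, such as a fixed invariant mass of the recoiling system \cite{Alves}, or one can obtain the sharing from the wave packets of the external particles \cite{GKLL}. With Gaussian packets isotropic in one frame, the mass dependence of the neutrino energy was calculated by Beuthe \cite{Beuthe} and by Giunti \cite{Giunti02}. Naumov and Naumov \cite{Naumov} developed a covariant theory for any number of Gaussian packets isotropic in their rest frames, and Akhmedov and Kopp \cite{Kopp} expressed the neutrino wave function in terms of general external ones. It is also known that the momenta $\vec p_k$ need not be parallel \cite{Giunti07}, and it has been remarked that an equal energy frame for two neutrinos does not extend exactly to three \cite{Smirnov}. To our knowledge, these works do not give a criterion that decides between the two kinds of frames.

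Here we give such a criterion, without restricting the packets to be Gaussian. We first prove that $p_k-p_j$ is proportional to a convex combination of vectors associated with the individual external particles. This excludes an equal momentum frame in every collinear process, and in every process whose packets are isotropic in a common frame. We then find the sharp kinematical condition for its occurrence with packets of given anisotropy, and we solve this condition for all decays.

Let us consider a process with at least two particles besides the neutrino. They are labeled by $a$ and have masses $M_a>0$. We set $\eta_a=+1$ for initial and $\eta_a=-1$ for final particles. Their packets are concentrated near on-shell momenta $P_a$, with velocities $\vec v_a$, which correspond to the emission of a massless neutrino:
\begin{equation}
q\equiv\sum_a\eta_aP_a=E\,(1,\vec n)\,,\qquad|\vec n|=1\,,\quad E>0\,.
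\end{equation}
The on-shell momenta $P'_a$ contained in the packet $a$ are written, in a frame $S_a$ which may depend on $a$, as $\vec P'_a=\vec P_a+\sigma\vec y_a$. The squared modulus of its wave function is $f_a(\vec y_a)$. Thus $\sigma$ is an overall scale, and the shapes and relative widths are contained in the $f_a$. We take each $f_a$ to be positive, smooth, rapidly decreasing with all its derivatives, and log-concave, which means that $\ln f_a$ is concave. No symmetry is assumed.

The average over the unobserved positions of the packets removes the interference between different external momenta. The rate of production of $\nu_k$ is then given by the golden rule,
\begin{equation}
d\Gamma_k\propto H\,\delta(p^2-m_k^2)\prod_af_a(\vec y_a)\,d^3y_a\,,
\qquad
p=\sum_a\eta_aP'_a\,.
\label{rate}
\end{equation}
The function $H\geq0$ of the momenta $P'_a$ contains the phase space factors and the squared matrix element, in which $m_k^2$ is replaced by $p^2$. We require only that it is smooth, and positive at $P'_a=P_a$. We include in it a smooth cut, independent of $\sigma$, which keeps the momenta in a small neighborhood of this point and so removes the far tails of the packets. \emph{We define $p_k$ as the average of $p$ in the distribution (\ref{rate}).} For the usual non-spreading Gaussian packets the average over positions is immaterial, since the positions enter the modulus of the amplitude through a factor independent of $p$ \cite{Naumov}.

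For $m_k\neq m_j$, there is a frame with $E_k=E_j$, and none with $\vec p_k=\vec p_j$, if $p_k-p_j$ is spacelike. The opposite holds if it is timelike. Let us introduce the variables
\begin{equation}
t_k=\frac{m_k^2}{2E\sigma}\,.
\end{equation}
All our results concern narrow packets, in the following sense. Given the $P_a$, the $f_a$, $H$ and any number $t_{\max}$, they hold for all sufficiently small $\sigma$ and all masses with $t_k\leq t_{\max}$. No expansion in $t_k$ is made.

It is convenient to use the components $V^\pm=V^0\pm\vec n\cdot\vec V$ and $\vec V_\perp$ of a four-vector, where ``transverse'' always refers to the neutrino direction. Then $V^2=V^+V^--\vec V_\perp^2$ and $q\cdot V=EV^-$. We write $\eta_a(P'_a-P_a)=\sigma\delta_a+O(\sigma^2)$, so that $P_a\cdot\delta_a=0$ and, in the frame $S_a$,
\begin{equation}
\delta_a=\eta_a\,(\vec v_a\cdot\vec y_a,\;\vec y_a)\,.
\label{delta}
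\end{equation}
The quantity $X_a\equiv\delta_a^-$ is a linear function of $\vec y_a$, which is not identically zero because $|\vec v_a|<1$. We have $p^2=2E\sigma\sum_aX_a+O(\sigma^2)$.

Let us first show that
\begin{equation}
p_k=q+\sigma\,G(t_k,\sigma)\,,
\qquad
G(t,0)=\sum_a\langle\delta_a\rangle_t\,,
\label{G}
\end{equation}
where $G$ is smooth up to $\sigma=0$ and $\langle\;\rangle_t$ is the average with weight $\prod_af_a$ at fixed $\sum_aX_a=t$. Collect the $\vec y_a$ in a single vector $y$ and put $\kappa=\sigma y$. Since the gradient of $p^2$ does not vanish at $\kappa=0$, on the support of $H$ we can use as coordinates $p^2/2E\equiv\sigma t$ and a set of linear functions of $\kappa$, which we call $\sigma s$. Both $\kappa$ and $p-q$ are smooth functions of these coordinates which vanish at the origin. Hence $y$ and $(p-q)/\sigma$ are smooth in $(t,s,\sigma)$ also at $\sigma=0$, with derivatives bounded by polynomials in $s$, and $|y|\geq c|s|$ for a constant $c>0$. The delta function in Eq.~(\ref{rate}) fixes $t$. The rapid decrease of the $f_a$ allows us to differentiate under the remaining integrals over $s$, and the normalization integral is positive at $\sigma=0$. This proves Eq.~(\ref{G}). Since $\partial_t\partial_\sigma G$ is bounded, we obtain
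\begin{equation}
p_k-p_j=\frac{\Delta m^2_{kj}}{2E}\,\bigl[w+O(\sigma)\bigr]\,,
\qquad
w=\frac{G(t_k,0)-G(t_j,0)}{t_k-t_j}\,.
\label{w}
\end{equation}
Here $w$ is bounded and the remainder is uniform for $t_j,t_k\leq t_{\max}$.

From $G^-(t,0)=t$ we have $w^-=1$. Defining $\xi$ by $w^0=1-\xi$, as in Eq.~(\ref{xi}), we find
\begin{equation}
w^+=1-2\xi\,,\qquad w^2=1-2\xi-\vec w_\perp^{\,2}\,.
\label{w2}
\end{equation}
Whenever $w^2$ is bounded away from zero, the exact value of $(p_k-p_j)^2$ for narrow packets has the same sign. In particular, to establish an exact equal energy frame for each pair it is enough to find one frame in which $w^+$ is below a negative constant.

Let $K_a(X)$ be the average of $\delta_a$ in the packet $a$ at fixed $X_a=X$. We denote by $W_a$ the closed convex hull of the vectors $[K_a(X)-K_a(X')]/(X-X')$, and call its elements the recoil vectors of the particle $a$. They do not depend on the other packets, and satisfy
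\begin{equation}
w_a^-=1\,,\qquad P_a\cdot w_a=0\qquad(w_a\in W_a)\,.
\label{recoil}
\end{equation}
Our basic result is that \emph{for every process and every pair of masses}
\begin{equation}
w=\sum_a\theta_a\,w_a\,,
\qquad w_a\in W_a\,,\qquad\theta_a\geq0\,,\qquad\sum_a\theta_a=1\,.
\label{convex}
\end{equation}

The proof adapts the idea of Efron's monotonicity theorem for sums of independent random variables \cite{Efron} (see \cite{Saumard} for a review). Let $h_a$, $g_a$ and $Z$ be the probability densities of $X_a$, of $\sum_{b\neq a}X_b$ and of the complete sum. They are positive, and they are log-concave, because marginals and convolutions of log-concave densities are log-concave \cite{Prekopa}. We have
\begin{equation}
\langle\delta_a\rangle_t=\frac1{Z(t)}\int dX\,K_a(X)\,h_a(X)\,g_a(t-X)\,.
\label{cond}
\end{equation}
Writing the difference of two such averages as a double integral and symmetrizing, we get
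\begin{multline}
\langle\delta_a\rangle_t-\langle\delta_a\rangle_{t'}
=\int_{X>X'}dX\,dX'\,\bigl[K_a(X)-K_a(X')\bigr]\,\frac{h_a(X)\,h_a(X')}{Z(t)\,Z(t')}
\\
\times\bigl[g_a(t-X)\,g_a(t'-X')-g_a(t-X')\,g_a(t'-X)\bigr]\,.
\label{double}
\end{multline}
For $t>t'$ the numbers $t-X$ and $t'-X'$ lie between $t'-X$ and $t-X'$, and the two pairs have the same sum. By the concavity of $\ln g_a$ the last bracket is non-negative. Thus Eq.~(\ref{double}) is an integral of elements of $W_a$ with non-negative weights, and equals $(t-t')\theta_aw_a$ with $\theta_a\geq0$ and $w_a\in W_a$. Summing over $a$ and taking the minus component gives $\sum_a\theta_a=1$, which completes the proof.

If $f_a$ has similar concentric ellipsoids as level surfaces, a linear change of variables makes it spherical, and rotational symmetry shows that $K_a$ is an affine function. In this case $W_a$ consists of a single vector. If all packets are Gaussian, the usual formula for a Gaussian conditional average gives
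\begin{equation}
\theta_a=\frac{\mathrm{Var}\,X_a}{\sum_b\mathrm{Var}\,X_b}\,.
\label{gauss}
\end{equation}
Hence every set of positive weights is obtained for some choice of the widths.

Let us apply Eq.~(\ref{convex}) to a collinear process, that is, one in which all $\vec P_{a\perp}$ vanish in some frame. With $\vec v_a=v_a\vec n$, Eq.~(\ref{recoil}) gives $w_a^+=-(1+v_a)/(1-v_a)$, whatever the shape of the packet. Therefore
\begin{equation}
\xi=\sum_a\frac{\theta_a}{1-v_a}\geq\min_a\frac1{1-v_a}>\frac12\,.
\label{collinear}
\end{equation}
\emph{In every collinear process each pair of massive neutrinos has an equal energy frame and no equal momentum frame.} So the second alternative of Ref.~\cite{Giunti01} is not realized with one-dimensional kinematics, for any number of particles.

Two-body decays are always collinear. For example, in $\pi^+\to\mu^++\nu_\mu$ at rest one has $v_\pi=0$ and $v_\mu=-(m_\pi^2-m_\mu^2)/(m_\pi^2+m_\mu^2)$, which gives
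\begin{equation}
\frac12\left(1+\frac{m_\mu^2}{m_\pi^2}\right)\leq\xi\leq1\,.
\end{equation}
The lower end, $\theta_\mu=1$, is the value found in Ref.~\cite{Giunti01} for a pion with definite momentum.

Let us consider next arbitrary kinematics, with all packets isotropic in one frame, for example the rest frame of a medium. In this frame $X_a=\eta_a(\vec v_a-\vec n)\cdot\vec y_a$, and by symmetry the average of $\vec y_a$ at fixed $X_a$ moves along $\vec v_a-\vec n$. From Eq.~(\ref{delta}),
\begin{equation}
w_a=\frac{\bigl(\vec v_a\cdot(\vec v_a-\vec n),\;\vec v_a-\vec n\bigr)}{|\vec v_a-\vec n|^2}\,,
\qquad
w_a^+=-\frac{1-\vec v_a^{\,2}}{|\vec v_a-\vec n|^2}<0\,.
\label{common}
\end{equation}
Hence, \emph{if the packets are isotropic in a common frame, each pair of massive neutrinos has an equal energy frame, in any process.}

As a check, take Gaussian packets with widths $\sigma_a$, and let $\vec v_P$ and $\Sigma_P$ be the averages of $\vec v_a$ and $\vec v_a^{\,2}$ with weights $\sigma_a^2$. Equations~(\ref{gauss}) and (\ref{common}) give $1-\xi=(\Sigma_P-\vec n\cdot\vec v_P)/(1-2\vec n\cdot\vec v_P+\Sigma_P)$. For $\vec v_P$ parallel to $\vec n$ this is Eq.~(2.62) of Ref.~\cite{Giunti02}, where our $1-\xi$ is called $\xi$.

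We now turn to general packets and general kinematics. Let us define
\begin{equation}
\vec x_a=\frac{\vec P_{a\perp}}{P_a^-}\,,\qquad z_a=\frac{M_a}{P_a^-}\,,
\qquad\vec w_{a\perp}=\vec x_a+\vec d_a\,.
\end{equation}
Since $P_a^+/P_a^-=\vec x_a^{\,2}+z_a^2$, Eq.~(\ref{recoil}) yields
\begin{equation}
w_a^+=\vec x_a^{\,2}+2\,\vec x_a\cdot\vec d_a-z_a^2\,,
\qquad
w_a^2=-z_a^2-\vec d_a^{\;2}\,.
\label{plus}
\end{equation}
Every recoil vector is spacelike, so that a timelike $w$ can only result from sharing the recoil among different particles. The ratio $|\vec d_a|/z_a$ is Lorentz invariant, because $w_a/E$ is a four-vector and $z_a/E$ is a scalar. In the rest frame of the particle it is the slope with which the average transverse momentum in the packet varies with the longitudinal momentum. We say that the packet has \emph{anisotropy at most} $r_a$, with $r_a\geq1$, if all its recoil vectors satisfy
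\begin{equation}
\frac{|\vec d_a|}{z_a}\leq\frac12\left(r_a-\frac1{r_a}\right).
\label{aniso}
\end{equation}

Packets isotropic in their rest frames, such as those of Ref.~\cite{Naumov}, have $r_a=1$. More generally, a packet which is ellipsoidal in its rest frame, with ratio $r$ between the longest and shortest axes, has anisotropy at most $r$. Indeed, its conditional average moves along $C\vec n$, where $C$ is the covariance matrix, which we scale so that its extreme eigenvalues are $1$ and $r^2$. From $(C-1)(r^2-C)\geq0$ we get the Kantorovich inequality
\begin{equation}
(1+r^2)\,\vec n\cdot C\vec n\geq|C\vec n|^2+r^2\geq2r\,|C\vec n|\,.
\end{equation}
So the tangent of the angle between $\vec n$ and $C\vec n$ is at most $(r-1/r)/2$. Equality holds if $\vec n$ has components $(1,r)/\sqrt{1+r^2}$ along the longest and shortest axes. A rotation of this packet about $\vec n$ gives $\vec d_a$ any desired direction.

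The quantity which decides between the two kinds of frames is the Lorentz invariant
\begin{equation}
\rho=\min_{\text{frames}}\;\max_a\;\frac{r_a\,|\vec P_{a\perp}|}{M_a}\,.
\label{rho}
\end{equation}
\emph{If $\rho<1$, each pair of massive neutrinos has an equal energy frame, for all packets with anisotropies at most $r_a$. If $\rho>1$, there are Gaussian packets with anisotropies at most $r_a$ for which each pair has an equal momentum frame and no equal energy frame.}

Before proving this, let us describe the minimum in Eq.~(\ref{rho}). The light-front transverse boosts \cite{Kogut}
\begin{equation}
V^-\to V^-\,,\qquad
\vec V_\perp\to\vec V_\perp-\vec\beta\,V^-\,,\qquad
V^+\to V^+-2\vec\beta\cdot\vec V_\perp+\vec\beta^{\,2}\,V^-
\end{equation}
preserve $V^2$ and leave $q$ fixed. They can remove the transverse velocity of any observer. Hence every frame is reached by one of them, followed by a boost along $\vec n$ and a rotation, which do not change $|\vec P_{a\perp}|$. It follows that
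\begin{equation}
\rho=\min_{\vec\beta}\,\max_a\,\frac{r_a\,|\vec x_a-\vec\beta|}{z_a}\,,
\label{rho2}
\end{equation}
and that the minimum is attained. In a minimizing frame, let $I$ be the set of particles for which the maximum is reached. The convex hull of the $\vec x_a$ with $a\in I$ contains the origin. Otherwise there would be a $\vec\beta$ with $\vec\beta\cdot\vec x_a>0$ for all $a\in I$, and a small multiple of it would lower the maximum. Conversely, suppose that in some frame the origin is in the convex hull of the $\vec x_a$ of a set $J$ of particles. Then every $\vec\beta$ has $\vec\beta\cdot\vec x_a\leq0$ for some $a\in J$, so that
\begin{equation}
\rho\geq\min_{a\in J}\frac{r_a\,|\vec P_{a\perp}|}{M_a}\,.
\label{lower}
\end{equation}

Let us now work in a minimizing frame. Equations~(\ref{plus}) and (\ref{aniso}) give
\begin{equation}
w_a^+\leq\bigl(|\vec x_a|+r_az_a\bigr)\left(|\vec x_a|-\frac{z_a}{r_a}\right).
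\label{factor}
\end{equation}
If $\rho<1$, the right-hand side is negative for every $a$, and the first statement follows from Eqs.~(\ref{w2}) and (\ref{convex}). If $\rho>1$, we choose for each $a\in I$ a Gaussian packet which saturates Eq.~(\ref{aniso}), with $\vec d_a$ along $\vec x_a$. Then Eq.~(\ref{factor}) is an equality and $w_a^+>0$. Moreover, $\vec w_{a\perp}$ is a positive multiple of $\vec x_a$, so there are weights supported on $I$ with $\sum_a\theta_a\vec w_{a\perp}=0$. For these weights $w^2=w^+>0$. We give isotropic Gaussian packets to the remaining particles. The inequality $w^2>0$ persists for nearby strictly positive weights, which by Eq.~(\ref{gauss}) are realized by an open set of widths. This proves the second statement.

In the following we take a common bound $r_a=r$ and put $u=\rho/r$. Let $\gamma_{ab}=P_a\cdot P_b/M_aM_b$ be the relative Lorentz factor of two external particles. A first consequence of the criterion is that \emph{in any decay or collision there is an equal energy frame if}
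\begin{equation}
\gamma_{ab}<1+\frac3{2r^2}\qquad\text{for all }a,b\,,
\label{gamma}
\end{equation}
\emph{and the constant cannot be increased.} Indeed, suppose that $\rho\geq1$. In a minimizing frame the particles in $I$ have $|\vec P_{a\perp}|=uM_a$ and $P_a^+P_a^-=M_a^2(1+u^2)$. Their transverse momenta have the origin in their convex hull, so two of them form an angle $\varphi\geq120^\circ$. For these two, the inequality between arithmetic and geometric means gives
\begin{equation}
\gamma_{ab}=\frac{P_a^+P_b^-+P_a^-P_b^+}{2M_aM_b}-u^2\cos\varphi
\geq1+\frac32u^2\geq1+\frac3{2r^2}\,,
\end{equation}
contrary to Eq.~(\ref{gamma}). To see that the constant is optimal, consider a decay into a soft neutrino and three particles of mass $M$, with purely transverse momenta of size $u'M$ at $120^\circ$ from each other. The largest relative Lorentz factor is $1+3u'^2/2$, and Eq.~(\ref{lower}) gives $\rho>1$ as soon as $u'>1/r$.

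For isotropic packets the bound is $\gamma_{ab}<5/2$. It is satisfied, for example, in the solar reaction $p+p\to d+e^++\nu_e$, where the positron has a Lorentz factor below $2$ and the nuclei are slow.

For decays the condition on $\rho$ can be solved in terms of the masses alone. Let us consider
\begin{equation}
A\to B_1+B_2+\ldots+B_N+\nu\,,
\qquad N\geq2\,,\quad M_1\leq M_2\leq\ldots\leq M_N\,,
\end{equation}
with energy release $Q=M_A-\sum_bM_b>0$, and define
\begin{equation}
\Phi(M,M')=\sqrt{(M+M')^2+\frac{4MM'}{r^2}}-M-M'\,.
\end{equation}
\emph{There is an equal energy frame for all decay configurations and all packets with anisotropy at most $r$ if and only if}
\begin{equation}
Q\leq\Phi(M_1,M_2)\,.
\label{Q}
\end{equation}
\emph{For larger $Q$ there are configurations and Gaussian packets with an equal momentum frame.}

To prove that Eq.~(\ref{Q}) is sufficient, suppose that some configuration has $\rho\geq1$, and go to a minimizing frame. The parent is not in $I$, because $|\vec P_{A\perp}|\leq u\sum_bM_b<uM_A$. So $I$ consists of at least two decay products. Let $P_I$ be their total four-momentum, $\mu$ the sum of their masses and $M_*$ the smallest of these masses. The unit vectors $\vec e_b$ along their transverse momenta satisfy $\sum_{b\in I}c_b\vec e_b=0$ for some $c_b\geq0$, which we normalize by $\sum_{b\in I}c_b=2M_*$. By the triangle inequality no $c_b$ exceeds the sum of the others, so $c_b\leq M_*\leq M_b$. Therefore
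\begin{equation}
|\vec P_{I\perp}|=u\,\Bigl|\sum_{b\in I}(M_b-c_b)\,\vec e_b\Bigr|\leq u\,(\mu-2M_*)\,.
\end{equation}
The Cauchy--Schwarz inequality gives $P_I^+P_I^-\geq\mu^2(1+u^2)$. Since $u\geq1/r$, we obtain
\begin{equation}
P_I^2\geq\mu^2+\frac{4M_*(\mu-M_*)}{r^2}\,.
\end{equation}
The invariant mass of a system is at least the sum of the invariant masses of its parts, and it increases strictly when $q$ is added. Hence
\begin{equation}
Q>\sqrt{P_I^2}-\mu\geq\Phi(M_*,\mu-M_*)\geq\Phi(M_1,M_2)\,.
\end{equation}
In the last step we used $M_*\geq M_1$, $\mu-M_*\geq M_2$, and the fact that $\Phi$ increases in each argument, which follows from $(M+M'+2M'/r^2)^2>(M+M')^2+4MM'/r^2$. Thus Eq.~(\ref{Q}) implies $\rho<1$ in every configuration.

Conversely, let $Q>\Phi(M_1,M_2)$. We give $B_1$ and $B_2$ the momenta $u'M_1\vec e$ and $-u'M_2\vec e$, where $\vec e$ is a transverse unit vector, and we let all other decay products move with the center of mass of this pair. The invariant mass of the $B_b$ is then
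\begin{equation}
\sqrt{(M_1+M_2)^2+4u'^2M_1M_2}+\sum_{b>2}M_b\,,
\end{equation}
which is smaller than $M_A$ for some $u'>1/r$. Adding a neutrino along $\vec n$ with suitable energy raises it to $M_A$. This is an allowed decay configuration, and Eq.~(\ref{lower}) gives $\rho\geq ru'>1$, which completes the proof.

In nuclear $\beta$ decay $M_1=m_e\ll M_2$, and the threshold becomes
\begin{equation}
\Phi\simeq\frac{2m_e}{r^2}\simeq\frac{1.02\,\mathrm{MeV}}{r^2}\,.
\end{equation}
With isotropic packets there is always an equal energy frame in neutron decay, where $Q\simeq0.78\,\mathrm{MeV}$. In tritium decay, where $Q\simeq18.6\,\mathrm{keV}$, this remains true with $r=7$. On the other hand, an equal momentum frame is possible with isotropic packets in every $\beta$ transition energetic enough to be detected through $\bar\nu_e+p\to n+e^+$. It is also possible in $K^+\to\pi^0+\mu^++\nu_\mu$, where $Q\simeq253\,\mathrm{MeV}$ and $\Phi\simeq98\,\mathrm{MeV}$.

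For an explicit example, let us take a $\beta$ decay at rest with Gaussian packets isotropic in their rest frames, and neglect the velocity of the final nucleus. Both nuclei have $\vec x_a=0$ and $z_a=1$. An electron with Lorentz factor $\gamma$, emitted at the angle from the neutrino whose cosine is $\sqrt{(\gamma-1)/(\gamma+1)}$, has $z_e=1$ and $\vec x_e^{\,2}=2(\gamma-1)$. If the squared width of its packet equals the sum of those of the nuclei, then $\theta_e=1/2$ and
\begin{equation}
\xi=\frac{3-\gamma}2\,,\qquad
\vec w_\perp^{\,2}=\frac{\gamma-1}2\,,\qquad
w^2=\frac{\gamma-3}2\,.
\end{equation}
An equal momentum frame appears when the kinetic energy of the electron exceeds $2m_e$. For $2<\gamma<3$ there is an equal energy frame although $\xi<1/2$. Thus the one-dimensional test based on $\xi$ is not valid for a general process.

So far the frame has been allowed to depend on the pair of neutrinos. However, Eq.~(\ref{G}) implies
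\begin{equation}
p_k-p_1=\frac{\Delta m^2_{k1}}{2E}\left[\partial_tG(t_1,\sigma)+O\!\left(\frac{|\Delta m^2_{k1}|}{E\sigma}\right)\right].
\end{equation}
The vector $\partial_tG(t_1,0)$ is a limit of the vectors $w$ in Eq.~(\ref{w}) and obeys the same bounds. Therefore, when $|\Delta m^2_{kj}|\ll E\sigma$, as required for coherent production \cite{Kayser}, a single frame of the kind determined above serves any number of massive neutrinos at first order in $\Delta m^2_{kj}$.

At first order in the squared masses, log-concavity can also be dropped for ellipsoidal packets centered at $P_a$. Let $f_a=F_a(\vec y_a\cdot C_a^{-1}\vec y_a)$, with any positive, smooth and rapidly decreasing profile. Then $K_a(X)=Xw_a$, and $h_a(X)$ is proportional to $\int_{c|X|}^\infty F_a(s^2)\,s\,ds$ for a constant $c>0$. This function is even and decreasing in $|X|$. Convolution preserves these two properties \cite{Wintner}, so they hold also for $g_a$. Differentiating Eq.~(\ref{cond}) at $t=0$, we find that $\partial_tG(0,0)$ has the form (\ref{convex}), with
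\begin{equation}
\theta_a=-\frac1{Z(0)}\int dX\,X\,h_a(X)\,g_a'(X)\geq0\,.
\end{equation}
By continuity, all our conclusions on the existence of the frames hold for these packets when $t_{\max}$ is small enough.

In conclusion, we have determined which of the two alternatives of Ref.~\cite{Giunti01} can occur in a general production process. Collinear kinematics, or isotropy of the packets in a common frame, always leads to an equal energy frame. For packets of bounded anisotropy, an equal momentum frame is excluded for $\rho<1$ and is realized by suitable packets for $\rho>1$. In decays this gives the exact threshold (\ref{Q}). These results refer to the average four-momenta of the emitted neutrinos, for narrow and uncorrelated packets of massive on-shell particles. They do not cover sources in which a decay width is comparable with the momentum widths, nor the further selection made by the detector \cite{Beuthe,Giunti02}. Finally, since $w^-=1$ in all cases, the phase difference at the point $L(1,\vec n)$ is $\Delta m^2_{kj}L/2E$ at leading order, and the oscillation length is the standard one whichever frame exists.

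\newpage

\end{document}
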